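# A non-perturbative error bound for the Gaussian approximation to bosonized fermions in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Gaussian approximation of bosonization, i.e. the random-phase approximation (RPA), correctly describes the dynamical density response of lattice fermions whose interaction transfers only momenta below a cutoff $q_c\ll k_F$. The proof holds in any dimension $d$, for any regular Fermi surface, at any fixed repulsive coupling, and uniformly in the volume. It uses no expansion in the interaction, no patches and no linearization of the dispersion. At wave-vectors of order $q_c$ and frequency resolution of order $v_Fq_c$, the exact proper polarization differs from the bubble formed with the exact occupation numbers by at most a constant times $(q_c/k_F)^d\,(q_c/k_F+T/E_F)$. At $T=0$ this is smaller by one power of $q_c/k_F$ than the first-order estimate of Kopietz, Hermisson and Schönhammer. A matching lower bound shows that the exponent $d+1$ is optimal.

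## I. INTRODUCTION

Bosonization trades a system of interacting fermions for its collective density fluctuations. In the Tomonaga-Luttinger model [1] these are free bosons, and the RPA for the density response is exact [2]. For a curved dispersion, in one dimension or more [3], the bosons interact. The Gaussian approximation neglects this interaction and again yields the RPA. One would like to know how large its error is.

Kopietz, Hermisson and Schönhammer (KHS) [4] studied this question for interactions with a momentum cutoff $q_c\ll k_F$. They showed that symmetrized fermion loops with more than two legs vanish if the dispersion is linearized and scattering between Fermi-surface patches is dropped. This is their generalized closed loop theorem. They then evaluated the first-order bosonic self-energy in the static limit, with static screening and without inter-patch scattering, and estimated the error as

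$$|A_0^\alpha|\approx\Big(\frac{q_c}{k_F}\Big)^d\frac{F_0}{1+F_0}\,\frac{\mu}{\nu^\alpha}\Big|\frac{\partial\nu^\alpha}{\partial\mu}\Big| .\tag{1.1}$$

Here $F_0$ is the Landau parameter and $\nu^\alpha$ is the density of states of patch $\alpha$.

The loop cancellation was later established for curved dispersions [5,6], and corrections to the RPA have been calculated in nonlinear bosonized theories [7,8]. Power counting in such theories suggests that each boson loop costs a factor $(q_c/k_F)^{d+1}$. These arguments proceed order by order and do not control the remainder. Convergent expansions exist at weak coupling in $d=1$, and above an exponentially small temperature in $d=2$ [9].

A second line of work justifies the RPA with operator methods. On a torus whose size is comparable with the range of the interaction, the correlation energy and the dynamics of particle-hole excitations are understood [10,11]. In the thermodynamic limit, Benedikter, Lill, Porta and Schlein [12] have proved that the RPA energy is asymptotically an upper bound, and a recent preprint derives the Gell-Mann–Brueckner formula for jellium [13]. The Hartree equation has been derived for extended gases prepared in nearly uncorrelated states [14]. To our knowledge, none of these results controls the frequency-dependent response of the true equilibrium state in the thermodynamic limit. That is the quantity considered by KHS, and it is the one we bound here.

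Consider a single band of spinless fermions on a periodic cubic lattice with $V=L^d$ sites and unit spacing. The Hamiltonian is $H=H_0+H_{int}$, with

$$H_0=\sum_k\xi_kc_k^\dagger c_k,\qquad H_{int}=\frac1{2V}\sum_pf_p\,(\rho_{-p}-\delta_{p0}N_0)(\rho_p-\delta_{p0}N_0).\tag{1.2}$$

Here $\rho_p=\sum_kc_k^\dagger c_{k+p}$, $\xi_k=\epsilon_k-\mu$, and $N_0=\sum_kn_k^0$, where $n^0_k$ is the Fermi function of $\xi_k$. Up to a constant, this is the usual normal-ordered Hamiltonian at chemical potential

$$\mu'=\mu+f_0N_0/V-(2V)^{-1}\textstyle\sum_pf_p .\tag{1.3}$$

We make two assumptions.

*(H1): Regular Fermi surface.* The function $\xi_k$ is smooth and periodic. The Fermi surface $\xi_k=0$ is not empty, and $v=\nabla\xi$ does not vanish on it. Flat, nested and multi-sheeted surfaces are allowed.

*(H2): Repulsive forward scattering.* The interaction is $f_p=F(p/q_c)$, where $F(u)$ is smooth, even, non-negative, and zero for $|u|\ge1$. It need not be small.

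We write $\langle\cdot\rangle$ and $\langle\cdot\rangle_0$ for the grand-canonical averages with $H$ and $H_0$ at temperature $T\le1$. Zero temperature means the limit $T\to0$ at fixed $L$. We take $L\ge1/q_c$ and external wave-vectors $0<|q|\le Mq_c$, with $M$ arbitrary but fixed. Positive constants $c,C$ may depend on $d,\xi,F,M$, but never on $q_c$, $L$, $T$, $q$ or the frequency. The cutoff $q_c$ is assumed to lie below such a constant. In these units $k_F$ and $v_F$ are of order one, and the small parameter will turn out to be

$$\varepsilon=q_c^d\,(q_c+T)+L^{-2}.\tag{1.4}$$

In Sec. II we bound the correction to the RPA by equal-time averages of commutators. Section III estimates these averages in the exact state. In Sec. IV we combine the two steps and show that the resulting exponent is optimal. Section V contains our conclusions and lists what remains open.

## II. GENERAL FORMALISM

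This section is purely algebraic. We first isolate the correction to the RPA, and then give a form of the closed loop theorem that is valid for a curved dispersion.

### A. Exact expression for the correction to the RPA

Let $\mathcal LX=[X,H]$ and $\omega(X,Y)=V^{-1}\langle[X,Y]\rangle$. Stationarity gives $\omega(\mathcal LX,Y)=-\omega(X,\mathcal LY)$. For a complex frequency $z$ with $y=\operatorname{Im}z>0$, the density response and the proper polarization are

$$\Pi(q,z)=\omega\big((\mathcal L-z)^{-1}\rho_q,\rho_{-q}\big),\qquad \Pi^*=\frac{\Pi}{1-f_q\Pi}.\tag{2.1}$$

These are the analytic continuations of the Matsubara functions of Ref. [4]. With $\eta_k=\xi_{k+q}-\xi_k$ and the exact occupation numbers $n_k=\langle c_k^\dagger c_k\rangle$, define

$$P=\frac1V\sum_k\frac{n_k-n_{k+q}}{\eta_k-z},\qquad D=1+f_qP.\tag{2.2}$$

We denote by $P_0$ and $D_0$ the same expressions with $n_k^0$ in place of $n_k$. The use of $P$ as a reference is familiar from the electron gas [15]. It matches the practice of bosonizing around the true Fermi surface.

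Write $\tilde X=X-\langle X\rangle$. For a fermion bilinear $X=\sum_ka(k)c_k^\dagger c_{k+q}$, translation invariance gives

$$[X,H_{int}]=f_q\,\omega(X,\rho_{-q})\,\rho_q+R[X],\qquad R[X]=\frac1{2V}\sum_pf_p\big\{\widetilde{[X,\rho_{-p}]},\tilde\rho_p\big\}.\tag{2.3}$$

Choose $A=\sum_k(\eta_k-z)^{-1}c_k^\dagger c_{k+q}$ and $R=R[A]$. Put $A'(z)=A(\bar z)^\dagger$ and $R'(z)=R(\bar z)^\dagger$. Then

$$(\mathcal L-z)A=D\rho_q+R,\qquad(-\mathcal L-z)A'=D\rho_{-q}+R'.\tag{2.4}$$

As in the memory-function method [16], we use the equation of motion in both arguments of $\Pi$. The first equation gives

$$D^2\Pi=DP-\omega\big((\mathcal L-z)^{-1}R,D\rho_{-q}\big).$$

Inserting the second, we obtain the exact identity

$$D^2\Pi=DP+\Delta,\qquad\Delta=-\omega(R,A')+\omega\big((\mathcal L-z)^{-1}R,R'\big).\tag{2.5}$$

The Gaussian approximation amounts to setting $\Delta=0$.

The many-body resolvent in Eq. (2.5) can be removed by positivity. In an eigenbasis of $H$, with energies $E_a$ and Gibbs weights $w_a$, we have $\omega(X,Y)=V^{-1}\sum_{ab}(w_a-w_b)X_{ab}Y_{ba}$. Hence

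$$\|X\|_*^2\equiv\omega(\mathcal LX,X^\dagger)=\frac1V\sum_{ab}(w_a-w_b)(E_b-E_a)|X_{ab}|^2\tag{2.6}$$

is a sum of non-negative terms, a fact that also underlies Bogoliubov's inequality. We write $(\mathcal L-z)^{-1}=z^{-1}[-1+\mathcal L(\mathcal L-z)^{-1}]$ and apply the Cauchy-Schwarz inequality with $|E_b-E_a-z|\ge y$. This yields

$$\big|\omega\big((\mathcal L-z)^{-1}R,R'\big)\big|\le y^{-1}|\omega(R,R')|+y^{-2}\|R\|_*\|R'\|_* .\tag{2.7}$$

Only equal-time commutators are left.

### B. Closed loop theorem in operator form

Let $B_{kp}=c_k^\dagger c_{k+p}-\delta_{p0}n_k$, so that $\langle B_{kp}\rangle=0$. We say that an operator has *degree* $n\ge1$ and momentum $q$ if it has the form

$$V^{1-n}\sum_{p_1+\dots+p_n=q}\ \sum_{k_1\dots k_n}m\Big(\frac{p_1}{q_c},\dots,\frac{p_n}{q_c};k_1,\dots,k_n\Big)B_{k_1p_1}\cdots B_{k_np_n}.\tag{2.8}$$

The kernel $m(u;k)$ must be smooth, periodic in each $k_i$, and zero unless all $|u_i|\le C$. We denote by $|m|_j$ the supremum of its derivatives up to order $j$, and by $\mathcal P_n$ any operator of degree $n$.

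We now show that *every commutator supplies one factor of $q_c$*:

$$\begin{aligned}[\mathcal P_n,\mathcal P_{n'}]&=q_c(\mathcal P_{n+n'-2}+\mathcal P_{n+n'-1})\qquad(n+n'\ge3),\\ \mathcal L\mathcal P_n&=q_c(\mathcal P_n+\mathcal P_{n+1}),\\ R[\mathcal P_1]&=q_c\mathcal P_2 .\end{aligned}\tag{2.9}$$

In each line, the norms $|\cdot|_j$ of the kernels on the right are at most $C_j$ times the product of the norms $|\cdot|_{j+1}$ on the left.

With the notation $\rho_p[a]=\sum_ka(k)c_k^\dagger c_{k+p}$, the anticommutation relations give

$$\big[\rho_p[a],\rho_{p'}[b]\big]=\rho_{p+p'}\big[a(k)\{b(k+p)-b(k)\}-b(k)\{a(k+p')-a(k)\}\big].\tag{2.10}$$

For $p=q_cu$ we have $b(k+p)-b(k)=q_c\int_0^1dt\,u\cdot\nabla b(k+tq_cu)$. Each difference therefore yields a factor $q_c$ at the cost of one derivative. The third line of Eq. (2.9) follows at once.

For the first line, the Leibniz rule gives $nn'$ ordered products, in each of which one pair of factors is replaced by (2.10). Momentum conservation fixes $p$ and $p'$ in terms of the remaining momenta, so no additional momentum sum arises. The prefactor $V^{2-n-n'}$ is the correct one for degree $n+n'-1$, and a smooth cutoff in $(p+p')/q_c$ can be inserted without changing the operator. Finally,

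$$c_k^\dagger c_{k+p+p'}=B_{k,p+p'}+\delta_{p+p',0}\,n_k .$$

The last term gives degree $n+n'-2$, with the bounded average $V^{-1}\sum_kn_k(\cdots)$ absorbed into the kernel.

The second line follows from the first and from $[B_{kp},H_0]=(\xi_{k+p}-\xi_k)B_{kp}$. Indeed, $H_{int}$ has degree two up to a function of the particle number, and such a function commutes with every $B_{kp}$.

## III. FLUCTUATIONS OF THE FERMI SURFACE

Our aim in this section is to show that operators of degree two or more have averages of order $V\varepsilon$. We work at $T>0$; all bounds are uniform as $T\to0$. We write $\Omega(K)=-T\ln\operatorname{Tr}e^{-K/T}$.

### A. Free fermions in a static field

By (H1) there are $E_0,p_0>0$ such that, for $|E|\le E_0$, $|p|\le p_0$, $0\le t\le1$ and $\kappa\ge0$,

$$\#\{k:\ |(1-t)\xi_k+t\xi_{k+p}-E|\le\kappa\}\le CV(\kappa+1/L).\tag{3.1}$$

To see this, note that the cubes of side $2\pi/L$ around these points lie in the corresponding shell of energy width $\kappa+C/L$. The volume of the shell is at most a constant times its width, because the gradient is bounded away from zero near the level set.

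Fix $r\in\mathbb Z^d$ and $\theta\in\{1,i\}$. Let $O_x$ be the bond operator $\theta c^\dagger_{x-r}c_x+\text{h.c.}$ minus its free average, and let $O(\phi)=\sum_x\phi_xO_x$. We claim that, for real $\phi$ with Fourier support in $|p|\le p_0$,

$$\Omega(H_0+O(\phi))\ge\Omega(H_0)-C_1|\phi|^2-CV/L^2,\qquad|\phi|^2=\sum_x\phi_x^2,\tag{3.2}$$

uniformly in $r$. This is a lattice version of the positive-density Lieb-Thirring inequality of Frank, Lewin, Lieb and Seiringer [17], and we follow their proof.

Let $U$ be the one-particle matrix of $O(\phi)$, so that $\operatorname{tr}U^2\le4|\phi|^2$. The difference of the two grand potentials is

$$\operatorname{tr}[\psi(\xi+U)-\psi(\xi)-\psi'(\xi)U],\qquad \psi(x)=-T\ln(1+e^{-x/T})=\int\frac{dE\,\min(x-E,0)}{4T\cosh^2(E/2T)} .$$

The part of $\psi$ that comes from $|E|>E_0$ has a second derivative bounded by $1/E_0$ in modulus. Evaluating the trace in the eigenbases of $\xi+U$ and $\xi$ and using Taylor's theorem, we see that this part contributes at least $-\operatorname{tr}U^2/2E_0$.

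For $|E|\le E_0$, let $\gamma$ and $\gamma_0$ be the spectral projections of $\xi+U$ and $\xi$ below $E$, and let $G=\gamma-\gamma_0$. The contribution of $E$ is $\operatorname{tr}(\xi-E)G+\operatorname{tr}UG$. Put $e_k=|\xi_k-E|+1/L$ and $\mathcal K=\sum_ke_k|G_{kk}|$. By Eq. (3.1),

$$\operatorname{tr}(\xi-E)G=\sum_k|\xi_k-E||G_{kk}|\ge\tfrac12\mathcal K-CV/L^2 .$$

The weights in the $E$-integral add up to one, so Eq. (3.2) follows once we show

$$|\operatorname{tr}UG|\le C|\phi|\,\mathcal K^{1/2}.\tag{3.3}$$

We split $G$ into blocks with respect to $\gamma_0$.

*Diagonal blocks.* Each has the form $\pm\Theta$ with $0\le \Theta\le1$. We use Rumin's argument [18]. Since $e_k\ge1/L$, Eq. (3.1) gives $\|1(e\le\kappa)\delta_x\|^2\le C\kappa$ for the site vector $\delta_x$. By the triangle inequality,

$$\mathcal K\ge\sum_x\int_0^\infty\! d\kappa\,\|\Theta^{1/2}1(e>\kappa)\delta_x\|^2\ge\sum_x\int_0^\infty\! d\kappa\,\big(\sqrt{\Theta(x,x)}-\sqrt{C\kappa}\big)_+^2=\frac1{6C}\sum_x\Theta(x,x)^2 .$$

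Together with $|\Theta(x,x-r)|^2\le \Theta(x,x)\Theta(x-r,x-r)$, this gives (3.3) for these blocks.

*Off-diagonal blocks.* Let $\mathcal A_p$ be the set of $k$ for which exactly one of $\xi_k,\xi_{k+p}$ lies below $E$. For such $k$, the inequality $|(1-t)\xi_k+t\xi_{k+p}-E|\le1/L$ holds on a $t$-interval of length at least $[L(e_k+e_{k+p})]^{-1}$. Integrating (3.1) over $t$ therefore gives

$$\sum_{k\in \mathcal A_p}(e_k+e_{k+p})^{-1}\le CV.$$

Moreover $(G^2)_{kk}=|G_{kk}|$, because $\gamma$ and $\gamma_0$ are projections. Hence

$$\frac1V\sum_{|p|\le p_0}\Big|\sum_{k\in \mathcal A_p}e^{ik\cdot r}G_{k+p,k}\Big|^2\le C\sum_{kk'}(e_k+e_{k'})|G_{k'k}|^2=2C\mathcal K .$$

Parseval's identity now gives (3.3) for these blocks as well.

### B. From mean values to variances

Equation (3.2) concerns classical fields. To control fluctuations we would like to replace $\phi$ by the bond operators themselves, but these commute neither with $H_0$ nor with each other. We therefore record them approximately in a set of commuting auxiliary variables. The construction is modelled on the joint measurement of Arthurs and Kelly [19], and it resembles the auxiliary oscillators of Bohm and Pines [20].

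Let $Q\ge q_c$ be a fixed multiple of $q_c$, with $2Q\le p_0$. Let $0\le\chi\le1$ be smooth and even, equal to one for $|u|\le1$ and to zero for $|u|\ge2$. Define

$$g(x)=\frac1V\sum_p\chi(p/Q)e^{ip\cdot x},\qquad X_x=\sum_{x'}g(x-x')O_{x'} .$$

Write $\nabla_rg(x)=g(x+r)-g(x)$. Poisson summation gives $\sum_{x'}|g(x-x')|\le C$ for all real $x$, and $\sum_x|\nabla_rg(x)|\le CQ|r|$. We shall prove that, for some $c_0>0$,

$$\Omega\Big(H_0-c_0\sum_xX_x^2\Big)\ge\Omega(H_0)-C\mathcal R,\qquad\mathcal R=(1+r^2)V\varepsilon .\tag{3.4}$$

Let $\mathcal S$ be the space of real lattice functions with Fourier support in $|p|\le2Q$. Its dimension is $N_{\mathcal S}\le CVQ^d$. Choose an orthonormal basis $\sigma_j$ and write $s=\sum_js_j\sigma_j$. On $L^2(\mathcal S)$ introduce the commuting operators

$$\hat\phi_x=-i\sum_j\sigma_j(x)\,\partial/\partial s_j .$$

With $\tau=Q+T$, let $h(s)\propto e^{-\tau|s|^2/4}$ be normalized in $L^2(\mathcal S)$. We map a unit vector $\Psi$ in Fock space isometrically to

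$$\Phi(s)=h(s)\,e^{iY(s)}\Psi,\qquad Y(s)=\sum_xs(x)X_x=O(\varphi),\quad\varphi=g*s .\tag{3.5}$$

Let $\mathbb E$ denote the average over $s$ with weight $h^2$. Then $\mathbb E\varphi_x^2\le CQ^d/\tau\le CQ^{d-1}$, and each difference $\nabla_{r'}$ applied to $\varphi$ multiplies this bound by $4Q^2r'^2$.

For multiplication operators $a,b$ and lattice shifts $S_r$ one has

$$[aS_r,bS_{r'}]=(a\nabla_rb-b\nabla_{r'}a)S_{r+r'},$$

and the second quantization of $aS_r$ has norm at most $\sum_x|a_x|$. Thus every term of $[Y,X_x]$ contains one difference, and every term of $[Y,[Y,H_0]]$ contains two. The hopping amplitudes in $H_0$ decay faster than any power, so

$$\mathbb E\|[Y,X_x]\|^2\le Cr^2Q^{d+1},\qquad\mathbb E\|[Y,[Y,H_0]]\|\le C(1+|r|)VQ^{d+1}.\tag{3.6}$$

We obtain four estimates:

$$\begin{aligned}&\langle\Phi,H_0\Phi\rangle\le\langle\Psi,H_0\Psi\rangle+C\mathcal R,&&\sum_x\|(\hat\phi_x-X_x)\Phi\|^2\le C\mathcal R,\\ &\sum_x\|X_x\Psi\|^2\le2\sum_x\|X_x\Phi\|^2+C\mathcal R,&&\langle\Phi,\tau^2|s|^2\Phi\rangle=N_{\mathcal S}\tau\le C\mathcal R .\end{aligned}\tag{3.7}$$

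The first follows by expanding $e^{-iY}H_0e^{iY}$ to second order, since the linear term is odd in $s$. For the second, note that $x\mapsto X_x$ has Fourier support in $|p|\le2Q$, so that

$$\hat\phi_x\Phi=(\hat\phi_xh)\,e^{iY}\Psi+h\int_0^1dt\,e^{itY}X_xe^{i(1-t)Y}\Psi .$$

Here $\sum_x\|\hat\phi_xh\|^2=N_{\mathcal S}\tau/4$, and the operator under the integral differs from $X_xe^{iY}$ by at most $\|[Y,X_x]\|$ in norm. The same observation at $t=1$ gives the third estimate. The fourth is a Gaussian integral.

Now consider the Hamiltonian

$$\tilde H=H_0+2c_0\sum_x(\hat\phi_x^2-2\hat\phi_xX_x)+\tau^2|s|^2 .$$

Since $\hat\phi_x^2-2\hat\phi_xX_x=(\hat\phi_x-X_x)^2-X_x^2$, Eq. (3.7) implies

$$\langle\Phi,\tilde H\Phi\rangle\le\Big\langle\Psi,\Big(H_0-c_0\sum_xX_x^2\Big)\Psi\Big\rangle+C\mathcal R .$$

By the min-max principle, $\Omega(\tilde H)\le\Omega(H_0-c_0\sum_xX_x^2)+C\mathcal R$.

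To bound $\Omega(\tilde H)$ from below, we separate the term $\tau^2|s|^2$ with the Golden-Thompson inequality $\operatorname{Tr}e^{-K_1-K_2}\le\operatorname{Tr}e^{-K_1}e^{-K_2}$ [21]. The rest of $\tilde H$ is diagonal in $\hat\phi$, so Eq. (3.2) applies to the classical field $-4c_0\,g*\phi$. With $c_0=1/(16C_1)$ we find

$$\operatorname{Tr}e^{-\tilde H/T}\le e^{-[\Omega(H_0)-CV/L^2]/T}\int\frac{ds\,d\phi}{(2\pi)^{N_{\mathcal S}}}\,e^{-(\tau^2|s|^2+c_0|\phi|^2)/T}.$$

The integral equals $(T/2\tau\sqrt{c_0})^{N_{\mathcal S}}\le C^{N_{\mathcal S}}$. Since $TN_{\mathcal S}\le CV\varepsilon$, Eq. (3.4) follows.

### C. Averages in the interacting state

Wick's theorem gives $\langle H_{int}\rangle_0=(2V)^{-1}\sum_{pk}f_p\,n_k^0(1-n^0_{k+p})$. For $|p|\le q_c$ we have

$$n_k^0(1-n_{k+p}^0)\le\min\{1,e^{-(|\xi_k|-Cq_c)/T}\}.$$

Equation (3.1) then gives $\langle H_{int}\rangle_0\le CV\varepsilon$.

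We next use $H_{int}\ge0$, as in the a priori energy bounds of Refs. [10,11]. If $S$ is the entropy of the exact state, the Gibbs variational principle yields

$$\Omega\Big(H_0-c_0\sum_xX_x^2\Big)+c_0\sum_x\langle X_x^2\rangle\le\langle H_0\rangle-TS\le\Omega(H)\le\Omega(H_0)+CV\varepsilon .\tag{3.8}$$

With Eq. (3.4), this shows that $\sum_x\langle X_x^2\rangle\le C(1+r^2)V\varepsilon$ for both values of $\theta$. We draw two consequences.

First, $\langle X_x\rangle^2\le\langle X_x^2\rangle$ gives $|V^{-1}\sum_ke^{ik\cdot r}(n_k-n_k^0)|\le C(1+|r|)\varepsilon^{1/2}$. Expanding a smooth periodic function $b$ in a Fourier series, we get

$$\Big|\frac1V\sum_kb(k)(n_k-n_k^0)\Big|\le C|b|_{d+2}\,\varepsilon^{1/2}.\tag{3.9}$$

Second, define for real $x$

$$Z_r(x)=\frac1V\sum_{pk}\chi(p/Q)e^{ip\cdot x+ik\cdot r}B_{kp}=\sum_{x'}g(x-x')\big(c^\dagger_{x'-r}c_{x'}-\langle c^\dagger_{x'-r}c_{x'}\rangle\big).$$

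Subtracting the exact mean instead of the free one can only lower a second moment. Adding the results for $\theta=1$ and $\theta=i$, we obtain

$$\|Z_r(x)\|\le C,\qquad\sum_x\big\langle\{Z_r(x+a),Z_r(x+a)^\dagger\}\big\rangle\le C(1+r^2)V\varepsilon .\tag{3.10}$$

The sum runs over the lattice, and by Parseval's identity it does not depend on the real shift $a$.

We can now bound the average of an operator (2.8) of momentum zero:

$$\langle\mathcal P_1\rangle=0,\qquad|\langle\mathcal P_n\rangle|\le C_nV\varepsilon\,|m|_{2nd+3}\quad(n\ge2).\tag{3.11}$$

Choose $Q$ such that $\chi(p_i/Q)=1$ on the support of $m$. Fourier transformation of $m$ in all its variables gives

$$\mathcal P_n=\int da\sum_r\hat m(a,r)\sum_xZ_{r_1}(x+a_1/q_c)\cdots Z_{r_n}(x+a_n/q_c).$$

No umklapp terms occur, because $q_c$ is small. We bound the $n-2$ inner factors in norm and apply the Cauchy-Schwarz inequality to the two outer ones. By (3.10), the average of the $x$-sum is at most $C_nV\varepsilon(1+|r_1|)(1+|r_n|)$. Finally, $|\hat m|\le C|m|_j(1+|a|+|r|)^{-j}$, and the integral and sum converge for $j=2nd+3$.

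## IV. BEYOND PERTURBATION THEORY

We now combine the results of the last two sections, compare the outcome with Eq. (1.1), and prove a lower bound of the same order.

### A. Error bound and small parameter

Let $\lambda=1+|q|/y$. The operator $q_cA$ has degree one, with kernel $q_c/(\eta_k-z)$. All derivatives of $\eta_k$ are $O(|q|)$, so

$$\alpha\equiv|q_c/(\eta-z)|_{8d+6}\le C(q_c/y)\lambda^{8d+6}.$$

The same bound holds for $q_cA'$. By Eq. (2.9), $R$ and $R'$ have degree two, and

$$[R,A']=\mathcal P_1+\mathcal P_2,\qquad[R,R']=q_c(\mathcal P_2+\mathcal P_3),\qquad[\mathcal LR,R^\dagger]=q_c^2(\mathcal P_2+\mathcal P_3+\mathcal P_4).$$

At most three derivatives are lost, and the degree is at most four. Equation (3.11) therefore gives

$$|\omega(R,A')|\le C\alpha^2\varepsilon,\qquad|\omega(R,R')|\le Cq_c\alpha^2\varepsilon,\qquad\|R\|_*^2+\|R'\|_*^2\le Cq_c^2\alpha^2\varepsilon .\tag{4.1}$$

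From Eqs. (2.5) and (2.7) we conclude that

$$|\Delta|\le C\varepsilon\,(1+q_c/y)^4\lambda^{16d+12}.\tag{4.2}$$

It remains to divide by $D$. Write

$$P=\frac1V\sum_kn_kb(k),\qquad b(k)=\frac1{\eta_k-z}-\frac1{\eta_{k-q}-z}.$$

Then $|b|_j\le C\lambda^{j+2}$, and Eq. (3.9) gives

$$|P-P_0|\le C\varepsilon^{1/2}\lambda^{d+4}.\tag{4.3}$$

Next, $zP_0=V^{-1}\sum_k(n^0_k-n^0_{k+q})\eta_k/(\eta_k-z)$ has a non-negative imaginary part. Since $f_q\ge0$, this implies $|D_0|\ge y/|z|$. For $|z|\ge C|q|$ with $C$ large, we have instead $|b|=O(q^2/|z|^2)$ and $|D_0|\ge\frac12$. In both cases $|D_0|\ge c/\lambda$. By (4.3), a bound of the same form holds for $D$ when $\varepsilon^{1/2}\lambda^{d+5}$ is small.

Finally, Eq. (2.5) and the definitions give

$$\Pi-\frac PD=\frac\Delta{D^2},\qquad\Pi^*-P=\frac{\Delta}{1-f_q\Delta/D},\qquad\frac PD-\frac{P_0}{D_0}=\frac{P-P_0}{DD_0}.$$

This proves our main result.

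**Theorem 1.** *Assume (H1) and (H2), and let*

$$\mathcal E=\big[q_c^d(q_c+T)+L^{-2}\big]\Big(1+\frac{q_c}{y}\Big)^4\Big(1+\frac{|q|}{y}\Big)^{16d+14},\qquad y=\operatorname{Im}z>0 .$$

*There are constants $c,C>0$, depending only on $d,\xi,F,M$, with the following property. If $q_c\le c$, $L\ge1/q_c$, $0\le T\le1$, $0<|q|\le Mq_c$ and $\mathcal E\le c$, then*

$$|\Pi^*-P|+\Big|\Pi-\frac{P}{1+f_qP}\Big|\le C\,\mathcal E,\tag{4.4}$$

$$|\Pi^*-P_0|+\Big|\Pi-\frac{P_0}{1+f_qP_0}\Big|\le C\,\mathcal E^{1/2}.\tag{4.5}$$

The limits $T\to0$ and $L\to\infty$ may thus be taken at fixed $q_c$. Since the Fermi surface was never divided into patches, the inter-patch processes left out of Eq. (1.1) are included.

The function $\operatorname{Im}\Pi(q,E+iy)$ is the absorptive response broadened by a Lorentzian of width $y$. For $|q|\sim q_c$, the RPA spectrum, including zero sound and Landau damping, is therefore correct at any resolution $y/q_c\gg\varepsilon^{1/(16d+18)}$. In the Landau regime $y\sim|q|\ll q_c$, the bound is useful for $|q|/q_c\gg\varepsilon^{1/4}$.

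### B. Comparison with the first-order estimate

The square root in Eq. (4.5) allows for a change in the size and shape of the Fermi sea. For a spherical Fermi surface it can be removed by comparing at equal density and averaging over directions.

Let $T=0$, let the Fermi surface be a sphere centred at the origin, and let $\xi_k$ depend only on $|k|$ in its neighbourhood. Let $n_k^F$ minimize $\sum_k\xi_kn_k^F$ subject to $0\le n_k^F\le1$ and $\sum_kn_k^F=\sum_kn_k$. This is the free Fermi sea of the same density, and we call its Lindhard function $P_F$. By Eq. (3.8),

$$\sum_k|\xi_k||n_k^F-n_k^0|=\sum_k\xi_k(n^F_k-n_k^0)\le\sum_k\xi_k(n_k-n_k^0)=\sum_k|\xi_k||n_k-n_k^0|\le CV\varepsilon .$$

Let a bar denote the average over the directions of $q$. The function $\bar b(k)$ takes a constant value $b_F$ on the Fermi surface, so $|\bar b(k)-b_F|\le C\lambda^3|\xi_k|$. The constant drops out of $\sum_k\bar b(k)(n_k-n_k^F)$, and hence $|\bar P-\bar P_F|\le C\lambda^3\varepsilon$. Rounding $q$ to an allowed wave-vector has no effect as $L\to\infty$. With Eq. (4.4) we obtain

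$$\limsup_{L\to\infty}\big|\overline{\Pi^*}-\overline{P_F}\big|\le C\,\mathcal E .\tag{4.6}$$

In this case the ordinary RPA, with no input from the interacting state except its density, is accurate to order $q_c^{d+1}$.

We can now explain the difference from Eq. (1.1). The calculation in Sec. IV C of Ref. [4] gives

$$\nu^\alpha A_0^\alpha=\Big[\frac1{2V}\sum_pf_p^{RPA}\Big]\frac{\partial\nu^\alpha}{\partial\mu}.$$

This is the first-order change of $\nu^\alpha$ under a rigid shift of the chemical potential, of the same type as the last term in Eq. (1.3). Such a shift changes the Fermi sea around which one expands. Equations (4.4) and (4.6) show that no term of order $q_c^d$ survives in the dynamical response at $T=0$ once the correct Fermi sea is used.

### C. Optimality of the exponent

We finally show that curvature of the dispersion does produce a correction of order $q_c^{d+1}$.

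**Theorem 2.** *Assume in addition that $\xi_{-k}=\xi_k$, that $F\not\equiv0$, and that the Hessian $\xi''$ is non-zero somewhere on the Fermi surface. Let $T=0$ and $L\ge q_c^{-d-1}$. Then there are a unit vector $\hat e$ and constants $M,\zeta,c>0$ such that, for all small $q_c$,*

$$|\Pi^*(q,z)-P(q,z)|\ge c\,q_c^{d+1}$$

*at $z=i\zeta q_c$ and at the allowed wave-vector $q$ closest to $Mq_c\hat e$.*

The proof isolates the interaction part of the third frequency moment of the response. Choose $\hat e$ such that $\hat e\cdot v\ne0$ and $\xi''\hat e\ne0$ at some point of the Fermi surface, and take $M\ge3$. Then $f_q=0$, so that $\Pi^*-P=\Delta$. Also $\varepsilon\le2q_c^{d+1}$. In this subsection only constants marked with a subscript $M$ depend on $M$, and $o(1)$ refers to $q_c\to0$ at fixed $M$.

*Large frequencies.* Clearly $R[\rho_q]=0$. Moreover, $\omega(R[X],\rho_{-q})=0$ for $X=\rho_q[a]$. This holds because $[X,\rho_{-q}]$ commutes with $H_0$, so that

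$$[[X,H_{int}],\rho_{-q}]=[[X,\rho_{-q}],H],$$

whose average vanishes. In $\Delta$ we may therefore replace $A$ by $A+\rho_q/z$, and similarly for $A'$.

Put $J=\rho_q[\eta]$. The kernel of $q_c(A+\rho_q/z)$ is $O_M(\zeta^{-2})$, and it agrees with that of $-q_cJ/z^2$ up to $O_M(\zeta^{-3})$. The estimates (2.7) and (4.1), which are bilinear in the two kernels, give for $\zeta\ge1$

$$\Delta=-(\zeta q_c)^{-4}\,\omega(R[J],J^\dagger)+O_M(\varepsilon\zeta^{-5}).\tag{4.7}$$

With $\Gamma_p=[J,\rho_{-p}]$, the Leibniz rule gives $\omega(R[J],J^\dagger)=I_1+I_2$, where

$$I_1=\frac1{2V^2}\sum_pf_p\langle\{\Gamma_p,\Gamma_p^\dagger\}\rangle,\qquad I_2=\frac1{2V^2}\sum_pf_p\langle\{[\Gamma_p,J^\dagger],\tilde\rho_p\}\rangle .$$

Put $p=q_cu$ and $\beta(k)=u\cdot\xi''(k)\hat e$. Equation (2.10) yields

$$\Gamma_p=q_c^2\,\rho_{q-p}[M\beta+o(1)],\qquad[\Gamma_p,J^\dagger]=q_c^4\,\rho_{-p}[M^3u\cdot\Lambda-M^2\beta^2+o(1)],$$

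$$\Lambda(k)=(\hat e\cdot\xi''\hat e)\,\xi''\hat e+(\hat e\cdot v)(\hat e\cdot\nabla)\xi''\hat e .$$

The errors are small in every norm $|\cdot|_j$.

*Upper bound on $I_2$.* The function $\Lambda$ is even in $k$, and the state is invariant under $c_k\to c_{-k}$. Hence $\langle\{\rho_{-p}[\Lambda],\tilde\rho_p\}\rangle$ is even in $p$, and the $M^3$ term cancels in the sum. The kernel of the $M^2$ term does not depend on $M$, so Eq. (3.11) gives

$$|I_2|\le q_c^{d+5}[CM^2+o(1)].\tag{4.8}$$

*Lower bound on $I_1$.* For $j=1,3$ let

$$\mu_j=\omega(\mathcal L^j\Gamma_p,\Gamma_p^\dagger)=\frac1V\sum_{ab}|w_a-w_b|\,|E_b-E_a|^j\,|(\Gamma_p)_{ab}|^2 .$$

Since $x-x^3\le1$ for $x\ge0$, we have for every $W>0$

$$V^{-1}\langle\{\Gamma_p,\Gamma_p^\dagger\}\rangle\ge\mu_1/W-\mu_3/W^3 .\tag{4.9}$$

We have $f_{q-p}=0$ for $|p|\le q_c$. Equations (2.3) and (2.9) then show that $\mathcal L^j\Gamma_p$ equals its non-interacting value plus $q_c^{j+2}$ times operators of degree at least two. By (2.9) and (3.11), these extra terms contribute $O_M(q_c^{j+5}\varepsilon)$ to $\mu_j$.

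With $u'=M\hat e-u$, the non-interacting value contributes

$$q_c^{j+5}\Big[\frac{M^2}V\sum_kn_k\,u'\cdot\nabla\big((u'\cdot v)^j\beta^2\big)+o(1)\Big].$$

By (3.9) we may replace $n_k$ by $n_k^0$. Gauss's theorem then gives, uniformly for $|u|\le1$,

$$\mu_j=q_c^{j+5}\Big[M^2\oint d\nu\,(u'\cdot v)^{j+1}\beta^2+o(1)\Big],\qquad d\nu=\frac{dS}{(2\pi)^d|v|}.$$

The integral runs over the Fermi surface, and is a sum over Fermi points in $d=1$.

Take $W=4Mq_c\max|v|$, so that $(q_cu'\cdot v/W)^2\le\frac14$. Since $Lq_c\to\infty$, the sum over $p$ becomes an integral, and Eq. (4.9) gives

$$I_1\ge q_c^{d+5}\Big[cM\int d^du\,F(u)\oint d\nu\,\big((M\hat e-u)\cdot v\big)^2\beta^2-o(1)\Big]\ge q_c^{d+5}[c'M^3-o(1)].\tag{4.10}$$

In the last step the cross term vanishes because $F$ is even. The constant $c'$ is positive by the choice of $\hat e$ and because $F>0$ on an open set.

By Eqs. (4.8) and (4.10), we can fix $M$ so large that $I_1+I_2\ge q_c^{d+5}$ for all small $q_c$. We then fix $\zeta$ so large that the first term in Eq. (4.7) dominates. This proves Theorem 2.

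The theorem applies in particular to an even two-dimensional band that is parabolic near the Fermi surface. There the density of states is constant and the estimate (1.1) vanishes, whereas the true correction is of order $q_c^3$.

## V. CONCLUSIONS

We have obtained three results.

(1) For smooth repulsive forward scattering of any fixed strength, the Gaussian approximation to the dynamical density response becomes exact as $q_c/k_F\to0$. This holds in every dimension and for every regular Fermi surface, with the thermodynamic limit taken first.

(2) Relative to the bubble with the exact occupation numbers, the error is at most of order $(q_c/k_F)^d(q_c/k_F+T/E_F)$. Relative to the free Lindhard function, we obtain the square root of this in general. For a spherical Fermi surface at $T=0$, the full bound holds at equal density after an angular average.

(3) For a curved, inversion-symmetric band at $T=0$, the exponent $d+1$ in Eq. (4.4) cannot be improved.

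The proof does not assume that the state is a Fermi liquid. It covers $d=1$ and is unaffected by possible pairing or density-wave order at very low energies. In return, it says nothing about frequencies exactly on the real axis, or about the static limit in which Eq. (1.1) was evaluated. We have made no attempt to optimize the powers of $1/y$ in $\mathcal E$.

Two further problems remain open. The first is to prove that the coefficient of $q_c^{d+1}$ equals its one-loop value, which would require the limits of the averages that we have only bounded in Eq. (3.11). The second is the extension to the Coulomb interaction and to the continuum, where the fields that enter $R$ are no longer bounded as in Eq. (3.10).
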